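\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Riem}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[No local collapsing for Ricci--Bourguignon flows]{No local collapsing and canonical neighborhoods for three--dimensional Ricci--Bourguignon flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

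\begin{document}

\begin{abstract}
We study the singularities of the Ricci--Bourguignon flow $\partial_tg=-2(\Ric-\rho Rg)$ on closed three--manifolds, for arbitrary initial metrics. We prove Perelman's no local collapsing theorem for the Schouten flow, $\rho=1/4$, and for all $\rho$ in a universal interval around zero. For small $\rho$ we also prove the canonical neighborhood theorem. The Schouten case follows from an isoperimetric inequality at the scale $\sqrt{T-t}$. For small $\rho$ we show that Perelman's entropy has no almost critical points below a universal level, except on spherical space forms. As a consequence, noncollapsing holds for every family of metrics with $|\partial_tg+2\Ric|\le\delta|\Ric|$, where $\delta>0$ is universal, whether or not the family solves a differential equation.
\end{abstract}

\maketitle

\section*{AI usage statement}
The arguments and the text of this paper were produced by an AI system. They have not been checked by a human referee.

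\section{Introduction}

Let $M$ be a closed connected three--manifold. For $\rho\le1/4$, the {\em Ricci--Bourguignon flow} on $M$ is the equation
\begin{equation}\label{eq:RB}
\partial_tg=-2(\Ric-\rho Rg)\,,
\end{equation}
which goes back to~\cite[Question~3.24]{Bou}. Short--time existence is due to Catino, Cremaschi, Djadli, Mantegazza and Mazzieri~\cite{CCDMM} for $\rho<1/4$, and to Catino and Mantegazza~\cite{CM} for the {\em Schouten flow}, $\rho=1/4$. Both papers treat all dimensions.

The next problem is to understand the singularities. For the Ricci flow this rests on two results of Perelman~\cite{Per}, the no local collapsing theorem and the canonical neighborhood theorem. As far as we know, neither was available for any $\rho\ne0$. The extensions of Perelman's monotonicity formulas to other flows in~\cite{Mul,FZ} need a sign condition, which fails for~\eqref{eq:RB} because of a term in $\rho\Delta R$. Monotonicity results for eigenvalues along~\eqref{eq:RB} are given in~\cite{CHZ}, but they do not control small scales.

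We prove noncollapsing for the Schouten flow and for all small $\rho$.

\begin{theorem}[No local collapsing]\label{thm:main}
There is a universal constant $\rho_0>0$ with the following property. Let $\rho=1/4$ or $|\rho|\le\rho_0$, and let $g(t)$ be a smooth solution of~\eqref{eq:RB} on $M\times[0,T)$, with $T<\infty$. Then there is $\kappa>0$, depending only on $(M,g(0))$ and $T$, such that
\begin{equation}\label{eq:nc}
\Vol_{g(t)}B_t(x,r)\ge\kappa r^3
\end{equation}
whenever $r\le1$ and $R(\cdot,t)\le r^{-2}$ on $B_t(x,r)$. If $\rho=1/4$, then~\eqref{eq:nc} also holds for every ball of radius $r\le\sqrt{T-t}$, with no curvature assumption.
\end{theorem}

For small $\rho$ this is a case of a general stability property of Perelman's theorem. Let $\mu(g,\tau)$ be Perelman's entropy, recalled in Section~\ref{sec:gap}, and set $\nu(g,\tau)=\inf_{0<\sigma\le\tau}\mu(g,\sigma)$.

\begin{theorem}[Approximate Ricci flows]\label{thm:approx}
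There are universal constants $\delta,\eta,Y>0$ with the following property. Let $\pi_1(M)$ be trivial or infinite, and let $g(t)$, $t\in[0,T)$, be any smooth family of metrics with
\begin{equation}\label{eq:approx}
|\partial_tg+2\Ric|\le\delta|\Ric|\,.
\end{equation}
Then, for all $t\in[0,T)$ and $r>0$,
\begin{equation}\label{eq:entropy}
\nu(g(t),r^2)\ge\min\bigl\{-Y,\ \nu(g(0),t+r^2)+\eta^2\log(1+t/r^2)\bigr\}\,.
\end{equation}
\end{theorem}

Round lens spaces show that an assumption on $\pi_1(M)$ is needed. It is harmless in applications, since it holds on a finite cover. The logarithmic gain in~\eqref{eq:entropy} makes the noncollapsing constant universal at small scales, and this allows us to describe the regions of high curvature.

A {\em $\kappa$--solution} is a complete nonflat ancient Ricci flow with bounded nonnegative sectional curvature which is $\kappa$--noncollapsed at all scales. We call $(x,t)$ an {\em $(\eps,\kappa)$--canonical point} if $Q=R(x,t)>0$ and the rescaled flow $Qg(t+s/Q)$ is $\eps$--close in $C^{[1/\eps]}$, on $B(x,1/\eps)\times[-1/\eps,0]$, to the corresponding subset of a $\kappa$--solution.

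\begin{theorem}[Canonical neighborhoods]\label{thm:canonical}
There is a universal $\kappa_0>0$ and, for every $\eps>0$, a number $\rho_1(\eps)\in(0,\rho_0]$ with the following property. Let $M$ be orientable, with trivial or infinite fundamental group, and let $g(t)$ be a smooth solution of~\eqref{eq:RB} on $M\times[0,T)$, with $T<\infty$ and $|\rho|\le\rho_1(\eps)$. Then there is $Q_0<\infty$ such that every point where $|\Rm|\ge Q_0$ is $(\eps,\kappa_0)$--canonical.
\end{theorem}

By~\cite{Bre,BDS}, the models are the round sphere, the round cylinder, the Bryant soliton, Perelman's ancient solution and their quotients. The constants $\rho_0$ and $\rho_1$ do not depend on the manifold or on the initial metric, but they are not explicit. For the remaining values of $\rho$ we obtain only a conditional result, Proposition~\ref{prop:iso}. Unconditional noncollapsing for those values, and in higher dimensions, is left open.

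Two different mechanisms are at work. For the Schouten flow we adapt Hamilton's isoperimetric argument for the Ricci flow~\cite[Section~23]{Ham95}, in which the Gauss--Bonnet theorem is played against the remaining lifetime of the solution. Our version needs a Type~I bound on $R$ and a lower bound on the total volume. At $\rho=1/4$ both are automatic.

For small $\rho$, the gradient of the entropy is $E=\Ric+\nabla^2f-g/2\tau$. We show that $E$ controls $\Ric$ in the weighted $L^2$ norm (see~\cite{Has} for a related estimate near Ricci--flat metrics). Hence, under~\eqref{eq:approx}, the entropy can decrease only when $E$ is small. The main step is to prove that $E$ cannot be small when the entropy is very negative. For this we make a conformal change and smooth the metric by the Ricci flow, as in Yang~\cite{Yang}. We follow $E$ by the linear equation used for expanding solitons in~\cite{DSS,CLP}, and then run an approximate version of the classification of shrinking solitons in~\cite{NW,PW}.

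Theorem~\ref{thm:canonical} follows Perelman's scheme, but we need a substitute for the Hamilton--Ivey estimate. We do not use the pinching estimates stated in~\cite[Section~4]{CCDMM}, because the evolution of the curvature contains a term in $\rho\nabla^2R$ which the maximum principle does not control. For example, on the product of a surface and a circle, the sectional curvature of a mixed plane vanishes initially and has time derivative $-\rho\nabla^2R(X,X)$. We recover the pinching asymptotically, by an induction borrowed from Chen~\cite{Chen}.

Section~\ref{sec:iso} treats the Schouten flow. Section~\ref{sec:gap} contains the lower bound for $E$, which is used in Section~\ref{sec:prop} to prove Theorem~\ref{thm:approx} and the rest of Theorem~\ref{thm:main}. Theorem~\ref{thm:canonical} is proved in Section~\ref{sec:can}.

\section{The isoperimetric estimate and the Schouten flow}\label{sec:iso}

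Along~\eqref{eq:RB} we have (see~\cite{CCDMM})
\begin{equation}\label{eq:R}
\partial_tR=(1-4\rho)\Delta R+2|\Ric|^2-2\rho R^2\,,\qquad \partial_t\,dv=-(1-3\rho)R\,dv\,.
\end{equation}
In particular $\min R$ is nondecreasing, so $R\ge-\Lambda$ for some $\Lambda\ge0$ depending only on $g(0)$.

\begin{proposition}\label{prop:iso}
Let $\rho\le1/4$ and let $g(t)$ solve~\eqref{eq:RB} on $M\times[0,T)$, with $T<\infty$. Suppose that, for some $B>0$,
\begin{equation}\label{eq:typeI}
R\le\frac B{T-t}\qquad\text{and}\qquad\Vol_{g(t)}(M)\ge\frac{(T-t)^{3/2}}B\,.
\end{equation}
Then there is $c>0$, depending only on $\rho,B,T,g(0)$, such that at each time $t$ every set $\Omega$ of finite perimeter with at most half of the total volume satisfies
\begin{equation}\label{eq:iso}
\operatorname{Area}(\partial\Omega)\ge c\min\{\Vol(\Omega)^{2/3},\,T-t\}\,,
\end{equation}
and every ball of radius $r\le\sqrt{T-t}$ has volume at least $cr^3$.
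\end{proposition}

\begin{proof}
Fix $T'<T$ and set $\tau=T'-t$, $\beta=1-4\rho$ and $D=\max\{1,\beta\}$. Notice that $0<1-3\rho\le D$. Let $V_1,V_2>0$ be the volumes of $\Omega_1=\Omega$ and $\Omega_2=M\setminus\Omega$, and let $A$ be the perimeter of $\Omega$. For $t\in[0,T')$ define
\[
\Psi=\tau^{-1}+V_1^{-2/3}+V_2^{-2/3}\,,\qquad \mathcal I(\Omega,t)=e^{2D\Lambda t}A\Psi\,.
\]
To prove~\eqref{eq:iso}, it is enough to bound $I=\inf\mathcal I$ from below independently of $T'$. Suppose that $I$ is small. In particular, let $I<1$ and let $I$ be less than the isoperimetric constant of $g(0)$.

Sets of small volume satisfy an almost Euclidean isoperimetric inequality~\cite{BM}, uniformly for $t\in[0,T']$. Hence $V_1$ and $V_2$ stay away from zero along a minimizing sequence. Then so do $A$ and, since $A\le\tau\mathcal I$, also $\tau$. Thus $I$ is attained at some $(\Omega,t)$ with $0<t<T'$. The set $\Omega$ is an isoperimetric region, so $\Sigma=\partial\Omega$ is a smooth closed surface, possibly disconnected, with constant mean curvature $H$; see~\cite{Mor}. Let $\nn$ be its outer normal, $\II$ its second fundamental form, and $\sec=R/2-\Ric(\nn,\nn)$ the sectional curvature of its tangent planes. We may assume that $V_1\le V_2$. For $j=1,2$ set
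\[
a_0=\frac1{\tau\Psi}\,,\qquad a_j=\frac{V_j^{-2/3}}\Psi\,,\qquad p_j=\frac{2A}{3V_j}\,.
\]
Then $a_0+a_1+a_2=1$ and $p_2\le p_1$. From $A\Psi\le I$ we get
\begin{equation}\label{eq:small}
A\le I\tau\,,\qquad Ap_1^2\le I^3\,,\qquad p_1^2\le A^2\Psi^3\le\frac{I^2}{a_0\tau}\,.
\end{equation}

Vary $\Sigma$ through parallel surfaces. The first variation of $\log\mathcal I$ gives $H=a_1p_1-a_2p_2$, so $|H|\le p_1$. The second derivatives are
\[
(\log A)''=-\fint_\Sigma\bigl(|\II|^2+\Ric(\nn,\nn)\bigr)\,,\qquad(\log\Psi)''=\tfrac52(a_1p_1^2+a_2p_2^2)-2H^2\,.
\]
Their sum is nonnegative, hence
\begin{equation}\label{eq:stab}
\fint_\Sigma\bigl(|\II|^2+\Ric(\nn,\nn)\bigr)\le\tfrac52p_1^2-2H^2\,.
\end{equation}
Next, keep $\Omega$ fixed and vary $t$. The area element of $\Sigma$ evolves by $\partial_t\,dA=-(\sec+\beta R/2)\,dA$. As $t$ is an interior minimum, we obtain the equality
\begin{equation}\label{eq:time}
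\fint_\Sigma\Bigl(\sec+\frac\beta2R\Bigr)=2D\Lambda+\frac{a_0}\tau+\frac23(1-3\rho)\sum_{j=1}^2a_j\fint_{\Omega_j}R\,.
\end{equation}
The right--hand side lies between $D\Lambda+a_0/\tau$ and $2D\Lambda+(1+DB)/\tau$. The upper bound, the Gauss--Bonnet theorem and~\eqref{eq:small} give
\[
2\pi\chi(\Sigma)=\int_\Sigma(\sec+\det\II)\le A\Bigl(3D\Lambda+\frac{1+DB}\tau+\frac{H^2}4\Bigr)\le(3D\Lambda T+2+DB)\,I\,.
\]
Since $\chi(\Sigma)$ is an integer, $\chi(\Sigma)\le0$ if $I$ is small. Therefore $2\fint_\Sigma\sec\le\fint_\Sigma|\II|^2-H^2$. We also have
\[
\sec+\frac\beta2R\le(1+D)\sec+D\Ric(\nn,\nn)+\frac{D\Lambda}2\,.
\]
Using these two inequalities, $|\II|^2\ge H^2/2$, the lower bound for~\eqref{eq:time} and then~\eqref{eq:stab}, we find
\begin{equation}\label{eq:final}
\frac{a_0}\tau\le D\fint_\Sigma\bigl(|\II|^2+\Ric(\nn,\nn)\bigr)-\frac{1+3D}4H^2\le D\Bigl(\frac52p_1^2-\frac{11}4H^2\Bigr)\,.
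\end{equation}
By~\eqref{eq:small}, this implies $a_0^2\le\frac52DI^2$. The volume bound in~\eqref{eq:typeI} gives $a_2\le(2B)^{2/3}a_0$. So, if $I$ is small, then $a_1\ge0.99$ and $H\ge0.98\,p_1$. The right--hand side of~\eqref{eq:final} is then negative, which is absurd. This proves~\eqref{eq:iso}.

Finally, the volume $v(r)$ of $B_t(x,r)$ satisfies $v'\ge cv^{2/3}$ almost everywhere, as long as it is less than $(T-t)^{3/2}$ and less than half of the total volume. Integrating and using~\eqref{eq:typeI}, we get the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\rho=1/4$]
The Laplacian drops out of~\eqref{eq:R}, as noted in~\cite{CCDMM,CM}. At every point,
\begin{equation}\label{eq:ode}
\partial_tR=2|\Ric|^2-\tfrac12R^2\ge\tfrac12|\Ric|^2\ge\tfrac16R^2\,.
\end{equation}
Since $R$ is finite on $[0,T)$, this forces $R\le6/(T-t)$. Then $\partial_t\,dv=-\frac14R\,dv$ gives $dv_{g(t)}\ge(1-t/T)^{3/2}dv_{g(0)}$. Thus~\eqref{eq:typeI} holds, and Proposition~\ref{prop:iso} gives the last assertion of the theorem.

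Now let $r\le1$ and $R(\cdot,t)\le r^{-2}$ on $B_t(x,r)$, and set $s=\max\{0,t-r^2\}$. At each point of this ball, \eqref{eq:ode} gives $\int_s^t|\Ric|^2\le2(r^{-2}+\Lambda)$, hence $\int_s^t|\Ric|\le\sqrt{2+2\Lambda}$. So $C^{-2}g(s)\le g(t)\le C^2g(s)$ on the ball, with $C=C(\Lambda)$, and the ball contains $B_s(x,r/C)$. The latter has $g(s)$--volume at least $cr^3$, because either $s=0$ or $r^2\le T-s$.
\end{proof}

\section{Almost critical points of the entropy}\label{sec:gap}

Perelman's entropy $\mu(g,\tau)$ is the infimum of
\[
\mathcal W(g,f,\tau)=\int_M\bigl(\tau(R+|\nabla f|^2)+f-3\bigr)u\,dv\,,\qquad u=(4\pi\tau)^{-3/2}e^{-f}\,,
\]
under the constraint $\int u\,dv=1$. It is attained by a smooth function, it is invariant under simultaneous scaling of $g$ and $\tau$, it is continuous in $\tau$, and it tends to zero as $\tau\to0$; see~\cite[Section~3]{Per} and~\cite[Chapter~17]{Chow}.

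We need two more standard facts. First, set $dm=(4\pi)^{-3/2}e^{-\nu(g,1)}dv$. The definition of $\nu(g,1)$ is a family of logarithmic Sobolev inequalities for $m$ with universal constants. By~\cite[Chapter~2]{Dav} (see also~\cite{Ye}), it implies
\begin{equation}\label{eq:sob}
\|w\|_{L^6(m)}^2\le C\int_M\bigl(|\nabla w|^2+(R^++1)w^2\bigr)dm\,,
\end{equation}
with $C$ universal. Second, if $\|w\|^2_{L^6(m)}\le S\int(|\nabla w|^2+w^2)\,dm$ for all $w$ supported in a ball of radius $r\le1$, then this ball has measure at least $c(S)r^3$. Indeed, a cutoff function gives $m(B_{r/2})^{1/3}\le CSr^{-2}m(B_r)$, and one iterates. After scaling, the two facts show that
\begin{equation}\label{eq:vol}
R\le r^{-2}\ \text{ on }B(x,r)\quad\Longrightarrow\quad\Vol B(x,r)\ge c\,e^{\nu(g,r^2)}r^3\,.
\end{equation}

In the rest of this section $f$ is a minimizer for $\mu=\mu(g,1)$, and $\|\cdot\|$ is the norm of $L^2(u\,dv)$. We write
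\[
\phi=f-\mu\,,\qquad E=\Ric+\nabla^2f-\tfrac12g\,,\qquad\Delta_f=\Delta-\nabla_{\nabla f}\,.
\]
The Euler--Lagrange equation $2\Delta f-|\nabla f|^2+R+f-3=\mu$ and the contracted Bianchi identity give
\begin{equation}\label{eq:EL}
\Delta_ff=\tfrac32-\phi-\tr E\,,\qquad\diver(uE)=0\,.
\end{equation}

\begin{lemma}\label{lem:L2}
We have $\|\nabla^2f\|\le1+15\|E\|$, $\||\nabla f|^2\|\le4\|\nabla^2f\|$ and $\|\Ric\|\le2+16\|E\|$.
\end{lemma}

\begin{proof}
All integrals are taken with respect to $u\,dv$. Integration by parts gives
\[
\int|\nabla f|^2=\int\Delta f\le\sqrt3\,\|\nabla^2f\|\,,\qquad\int|\nabla f|^4=\int\bigl(|\nabla f|^2\Delta f+2\nabla^2f(\nabla f,\nabla f)\bigr)\,.
\]
The second estimate follows, and so does $\|\Delta_ff\|\le6\|\nabla^2f\|$. By the weighted Bochner formula and~\eqref{eq:EL},
\[
\int\Bigl(|\nabla^2f|^2+E(\nabla f,\nabla f)+\tfrac12|\nabla f|^2\Bigr)=\int(\Delta_ff)^2=\int|\nabla f|^2-\int\tr E\,\Delta_ff\,.
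\]
Hence $\|\nabla^2f\|^2\le\bigl(\sqrt3/2+(4+6\sqrt3)\|E\|\bigr)\|\nabla^2f\|$, which gives the first estimate. The third follows from the definition of $E$.
\end{proof}

\begin{proposition}[Entropy gap]\label{prop:gap}
There are universal constants $\eta,Y>0$ such that, if $\pi_1(M)$ is trivial or infinite and $\mu(g,1)=\nu(g,1)\le-Y$, then every minimizer satisfies $\|E\|\ge\eta$.
\end{proposition}

We argue by contradiction. The next lemma turns $L^2$ smallness of $E$ into smooth smallness. It needs no lower bound on the Riemannian volume, because all the estimates are made with the normalized measure $m$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $(M_i,g_i,f_i)$ satisfy $\mu_i=\mu(g_i,1)=\nu(g_i,1)$ and $\|E_i\|\to0$. Then there are metrics $\widetilde g_i$ and functions $F_i$ on $M_i$, with $|\min F_i|\le C$, for which the following holds. Compute all quantities with $\widetilde g_i$, and set
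\[
\widetilde E_i=\Ric+\nabla^2F_i-\tfrac12\widetilde g_i\,,\qquad dm_i=(4\pi)^{-3/2}e^{-\mu_i}dv_{\widetilde g_i}\,.
\]
For all fixed $L$ and $j$, on the set $\{F_i\le L\}$ and for large $i$,
\begin{itemize}
\item[(i)] $|\nabla^j\widetilde E_i|\to0$ uniformly;
\item[(ii)] $|\nabla^j\Rm|+|\nabla^jF_i|\le C_{L,j}$;
\item[(iii)] $m_i(B(x,r))\ge c_Lr^3$ for $r\le r_L$;
\item[(iv)] $\int_{\{F_i\le L\}}(1+|F_i|+|\Ric|^2)e^{-F_i}dm_i\le C$, with $C$ independent of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$ and assume that $\|E\|\le1$. Notice that $u\,dv=e^{-\phi}dm$, and that $|\Rm|\le C|\Ric|$ in dimension three. Fix $L\ge1$.

\smallskip
\noindent{\em Step 1: a conformal change.} Let $\psi_0$ be a smooth convex function with $\psi_0(t)=0$ for $t\le0$ and $\psi_0(t)=t-1$ for $t\ge2$. Set $\psi=\psi_0(\phi-L)$, $\widehat g=e^{2\psi}g$ and $d\widehat m=e^{3\psi}dm$. Then $\widehat g=g$ on $\{\phi\le L\}$, and $e^{-\psi}\le e^{L+1-\phi}$ everywhere. By Lemma~\ref{lem:L2}, the function
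\[
q=e^{-2\psi}\bigl(1+|\Ric|+|\nabla^2f|+|\nabla f|^2\bigr)\qquad\text{satisfies}\qquad\int_Mq^2\,d\widehat m\le C_L\,.
\]
The quantities $|\Ric|$, $|\nabla^2\phi|$ and $|\nabla\phi|^2$, computed with $\widehat g$, are at most $Cq$. Applying~\eqref{eq:sob} to $e^{\psi/2}w$, we get $\|w\|^2_{L^6(\widehat m)}\le C\int(|\nabla w|_{\widehat g}^2+qw^2)\,d\widehat m$. Since $\int qw^2\le\|q\|_2\|w\|_2^{1/2}\|w\|_6^{3/2}$, it follows that
\begin{equation}\label{eq:sobhat}
\|w\|^2_{L^6(\widehat m)}\le C_L\int_M\bigl(|\nabla w|^2_{\widehat g}+w^2\bigr)d\widehat m\,.
\end{equation}

\smallskip
\noindent{\em Step 2: Ricci flow for a definite time.} Let $g_s$ be the Ricci flow starting at $\widehat g$, let $dm_s=(4\pi)^{-3/2}e^{-\mu}dv_{g_s}$, and let $F_s$ solve $\partial_sF=\Delta F$ with initial value $\phi$. Both $\Ric$ and $\nabla^2F$ solve the Lichnerowicz heat equation, and $|\nabla F|^2$ is a subsolution of the heat equation. Hence $Z=|\Ric|+|\nabla^2F|+|\nabla F|^2$ satisfies $(\partial_s-\Delta)Z\le CZ^2$ weakly, and $\int Z^2dm_0\le C_L$.

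Consider the maximal interval in $[0,1/2]$, starting at $0$, on which $Z\le s^{-7/8}$. On it the metrics are uniformly equivalent, so~\eqref{eq:sobhat} persists. Moreover, for a large constant $C$, the function $\overline Z=e^{-Cs^{1/8}}Z$ satisfies
\[
\frac d{ds}\int\overline Z^{\,p}dm_s\le-2\int|\nabla\overline Z^{\,p/2}|^2dm_s\qquad\text{for all }p\ge2\,.
\]
Moser iteration then gives
\begin{equation}\label{eq:Z}
\int_MZ^2dm_s\le C_L\,,\qquad Z\le C_Ls^{-3/4}\,.
\end{equation}
For small $s$ this improves the assumed bound. So the flow exists and satisfies~\eqref{eq:Z} on an interval $[0,s_L]$ depending only on $L$. Integrating in time,
\begin{equation}\label{eq:close}
e^{-C_Ls^{1/4}}\widehat g\le g_s\le e^{C_Ls^{1/4}}\widehat g\,,\qquad|F_s-\phi|\le C_Ls^{1/4}\,.
\end{equation}

We decrease $s_L$ so that $C_Ls_L^{1/8}\le1/4$. Since $F_{s_L}$ is Lipschitz with a constant depending only on $L$, there is $r_L>0$ such that $\phi$ varies by at most $1$ on $\widehat g$--balls of radius $r_L$. If the center lies in $\{\phi\le L-1\}$, such a ball is also a $g$--ball, and it has measure at least $c_L$ by~\eqref{eq:sobhat}. Taking $L=1$ and using $\int e^{-\phi}dm=1$, we find that $\phi\ge-C$. On the other hand, \eqref{eq:EL} gives $\int\phi e^{-\phi}dm\le4$. Thus
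\begin{equation}\label{eq:phi}
|\min\phi|\le C\,,\qquad\int_M|\phi|e^{-\phi}dm\le C\,.
\end{equation}

\smallskip
\noindent{\em Step 3: the soliton defect.} The tensor
\[
\mathcal E=(1-s)\Ric+\nabla^2F_s-\tfrac12g_s
\]
also solves the Lichnerowicz heat equation, and at $s=0$ it equals $E$ on $\{\phi\le L\}$. Let $S$ be any solution of this equation, and let $\zeta$ be a smooth function vanishing on $[L,\infty)$. Since $|\Rm|+|\partial_sF|+|\nabla F|^2\le C_Ls^{-3/4}$, integration by parts gives
\begin{equation}\label{eq:energy}
\frac d{ds}\int\zeta(F_s)^2|S|^2dm_s\le C_{L,\zeta}\,s^{-3/4}\int_{\{F_s\in\operatorname{supp}\zeta\}}|S|^2dm_s\,.
\end{equation}
Take $S=\Ric$, and let $\zeta^2$ be $e^{-F}$ times a cutoff. By Lemma~\ref{lem:L2} and~\eqref{eq:Z},
\begin{equation}\label{eq:ricw}
\int_{\{F_s\le L-1\}}|\Ric|^2e^{-F_s}dm_s\le C+C_Ls^{1/4}\,.
\end{equation}
Next, let $y_k(s)$ be the integral of $|\mathcal E|^2dm_s$ over $\{F_s\le L-1+2^{-k}\}$. Then $y_0\le C_L$, and~\eqref{eq:energy} gives
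\[
y_{k+1}(s)\le e^L\|E\|^2+C_{L,k}\int_0^s\sigma^{-3/4}y_k(\sigma)\,d\sigma\,.
\]
By induction, $y_k(s)\le C_{L,k}(\|E\|^2+s^{k/4})$. If $F_s(x)\le L-2$, then $F\le L-1$ and $|\Rm|\le C/s$ on $B_s(x,\sqrt s)\times[s/2,s]$. Local Moser iteration on this cylinder, followed by the local derivative estimates of Shi and Bernstein, gives for all $j$ and $k$
\begin{equation}\label{eq:defect}
|\nabla^j\mathcal E|\le C_{L,j,k}\,s^{-3/4-j/2}\bigl(\|E\|+s^k\bigr)\qquad\text{on }\{F_s\le L-2\}\,.
\end{equation}

\smallskip
\noindent{\em Step 4: conclusion.} For each integer $L$ choose $s=s(L)\le\min\{s_L,L^{-2}\}$ so small that the terms $C_Ls^{1/4}$ in~\eqref{eq:close} and~\eqref{eq:ricw} are at most $1/L$. Require the same of the contribution of $s^k$ to~\eqref{eq:defect}, for $j\le L$ and $k=L+1$. Now let $L=L_i\to\infty$ so slowly that the contribution of $\|E_i\|$ is also at most $1/L_i$, and set
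\[
\widetilde g_i=\frac{g_s}{1-s}\,,\qquad F_i=\frac{F_s}{1-s}\,.
\]
Then $\widetilde E_i=\mathcal E/(1-s)$, which proves (i). On each fixed sublevel set, $F_i-\phi_i\to0$ and the ratio of $\widetilde g_i$ to $g_i$ tends to one. So (iv) and the bound on $\min F_i$ follow from~\eqref{eq:phi} and~\eqref{eq:ricw}. Moreover, Step~2 can be applied with a fixed level. It shows that, on balls of a definite radius centered in $\{F_i\le L\}$, the function $F_i$ is bounded and a Sobolev inequality holds, with constants depending only on $L$. This gives (iii).

For (ii), apply the linearization of the Ricci tensor to $\widetilde E$. This gives, for any metric and any function $F$,
\begin{equation}\label{eq:simons}
\Delta_F\Ric=\Ric-2\Rm(\Ric)+O\bigl(|\nabla^2\widetilde E|+|\Rm||\widetilde E|\bigr)\,,
\end{equation}
where $\Rm(h)_{ab}=R_{acbd}h^{cd}$, so that $\Rm(g)=\Ric$. Hence $w=1+|\Ric|$ satisfies $\Delta_Fw\ge-Cw^2$ on the balls above, and it is bounded in $L^2$ by (iv). As $2>3/2$, Moser iteration bounds $w$ on smaller balls. Then $\nabla^2F$ is bounded, and so is $\nabla F$, by Taylor's formula along geodesics. The higher derivatives are bounded by the usual interior estimates for~\eqref{eq:simons}.
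\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
If the statement fails, Lemma~\ref{lem:smooth} applies to a sequence with $\mu_i\to-\infty$. We work with $(\widetilde g_i,F_i)$, drop tildes and indices, and pass to subsequences freely. Let $x$ be a minimum point of $F$, and let $U_L$ be the component of $\{F<L\}$ containing $x$. By (iv),
\begin{equation}\label{eq:collapse}
\Vol(U_L)\le C_Le^{\mu_i}\to0\qquad\text{for every }L\,.
\end{equation}
We write $o(1)$ for terms which tend to zero uniformly on each $U_L$. Integrals are over $U_L$, with respect to $e^{-F}dm$.

By (iii) and (iv), $U_L$ is covered by a bounded number of small balls. As it is connected, a function with gradient $o(1)$ differs by $o(1)$ from its value at $x$. By (ii) and (iii), a nonnegative function with locally bounded gradient is $o(1)$ if its integrals over the sets $U_L$ tend to zero. The usual soliton identities hold up to $o(1)$. After adding bounded constants to the functions $F$, they read
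\begin{gather}
\nabla R=2\Ric(\nabla F)+o(1)\,,\qquad R+|\nabla F|^2=F+o(1)\,,\label{eq:sol1}\\
\Delta_FF=\tfrac32-F+o(1)\,,\qquad\Delta_FR=R-2|\Ric|^2+o(1)\,.\label{eq:sol2}
\end{gather}
Let $\zeta=\zeta_0(F/L)$, where $\zeta_0$ is a fixed cutoff equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

\smallskip
\noindent{\em Step 1: the sign of $R$.} By~\eqref{eq:sol2}, $\Delta_FR^-\ge R^--o(1)$ weakly. Also, $\Delta_F\zeta$ is supported in $\{F\ge L/2\}$, a set of weighted measure at most $C/L$ by (iv), and $|\Delta_F\zeta|\le C(1+|R|/L^2)$. Hence
\[
\int\zeta R^-\le\int R^-\Delta_F\zeta+o(1)\le CL^{-1/2}+o(1)\,.
\]
As $L$ is arbitrary, $R\ge-o(1)$.

By (ii), the pullbacks of small balls by the exponential map subconverge smoothly. Apply the strong maximum principle to the second equation of~\eqref{eq:sol2} in these limits, along chains of balls. We find that either $\Ric=o(1)$, or $R\ge c_L>0$ on every $U_L$. We call the first alternative the {\em flat case}.

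\smallskip
\noindent{\em Step 2: the second alternative.} Let $N=\Ric/R$, and let $r_1,r_2,r_3$ be the eigenvalues of $\Ric$. By~\eqref{eq:simons} and~\eqref{eq:sol2},
\[
\tfrac12e^F\diver\bigl(e^{-F}R^2\nabla|N|^2\bigr)=R^2|\nabla N|^2+2P/R+o(1)\,,
\]
where $P$ is Hamilton's polynomial~\cite{Ham82},
\[
P=|\Ric|^4-R\langle\Rm(\Ric),\Ric\rangle=\frac12\sum_{\rm cyclic}(r_1-r_2)^2(r_1+r_2-r_3)^2\,.
\]
Multiply by $\zeta^2$ and integrate by parts. By~\eqref{eq:sol1} and Step~1 we have $|\nabla\zeta|^2\le C/L$, so
\[
\int\zeta^2\Bigl(\frac12R^2|\nabla N|^2+\frac{2P}R\Bigr)\le2\int|\nabla\zeta|^2|\Ric|^2+o(1)\le\frac CL+o(1)\,.
\]
Hence $\nabla N=o(1)$ and $P=o(1)$. So the eigenvalues of $N$ converge either to $(\frac13,\frac13,\frac13)$ or to $(0,\frac12,\frac12)$.

Suppose that they converge to $(\frac13,\frac13,\frac13)$. The Bianchi identity gives $\nabla R=o(1)$, and then~\eqref{eq:sol1} gives $\nabla F=o(1)$. So $U_L=M_i$ for a large fixed $L$, and the sectional curvatures converge to a positive constant. By Myers' theorem $\pi_1(M_i)$ is finite, hence trivial. Klingenberg's injectivity radius estimate for simply connected quarter--pinched manifolds now contradicts~\eqref{eq:collapse}.

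We are left with the limit $(0,\frac12,\frac12)$, which we call the {\em split case}. Let $\xi$ be a unit eigenvector for the least eigenvalue of $N$, defined up to sign. Then $\nabla\xi=o(1)$. Set $z=\langle\nabla F,\xi\rangle$ and $G=F-z^2$. We have $\nabla z=\xi/2+o(1)$, hence $\nabla G=\nabla F-z\xi+o(1)$, and~\eqref{eq:sol1} becomes
\[
\nabla R=R\nabla G+o(1)\,,\qquad R+|\nabla F-z\xi|^2=G+o(1)\,.
\]
Thus $R=ae^G+o(1)$ for a constant $a>0$, and $ae^G\le G+o(1)$. Therefore $G$ is bounded, and
\begin{equation}\label{eq:split}
a/2\le R\le C\,,\qquad|\nabla F-z\xi|\le C
\end{equation}
on $U_L$ for large $i$, with $a$ and $C$ independent of $L$.

\smallskip
\noindent{\em Step 3: the level sets of $F$.} In both the flat and the split case, $\nabla^2F$ has an eigenvalue close to $1/2$ at every point. So $F$ has no local maximum in $U_L$, and it takes there all values in $[\min F,L)$. For large $l<L$ the set $\Sigma_l=U_L\cap\{F=l\}$ is a closed surface, on which $|\nabla F|^2=l+O(1)$. Its Gauss curvature is $1/(4l)+o(1)$ in the flat case. By~\eqref{eq:split}, it is $R/2+O(1/l)+o(1)$ in the split case.

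Fix a large $l_0$ and let $L=l_0+2$. For $l\in[l_0,l_0+1]$ and large $i$, the Gauss curvature of $\Sigma_l$ is positive and at most $C$. By the Gauss--Bonnet theorem, $\Sigma_l$ has area at least $2\pi/C$. The coarea formula then bounds $\Vol(U_L)$ from below, which contradicts~\eqref{eq:collapse}.
\end{proof}

\section{Propagation of the entropy bound}\label{sec:prop}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $\eta$ and $Y$ from Proposition~\ref{prop:gap}, and let $\delta=\min\{\eta/4,1/32\}$. Fix $t_1\in(0,T)$ and $r>0$, and set $\tau(t)=t_1+r^2-t$ and $n(t)=\nu(g(t),\tau(t))$.

The function $n$ is continuous on $[0,t_1]$. Indeed, to pass from $t$ to a nearby time $t'$, keep the measure $u\,dv$ fixed and replace the scale $\sigma$ by $\sigma/(1+C|t-t'|)$. For a large $C$, depending on the family, the new scale is admissible and $\mathcal W$ increases by at most $O(|t-t'|)$, uniformly in $(f,\sigma)$.

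Suppose that $t>0$ and $n(t)<-Y$. Since $\mu(g(t),\sigma)\to0$ as $\sigma\to0$, we have $n(t)=\mathcal W(g(t),f,\sigma)$ for some $f$ and some $\sigma\in(0,\tau(t)]$. For $s\le t$, use as a competitor for $n(s)$ the same measure $u\,dv$ at the scale $\sigma+t-s$, and call its entropy $W(s)$. Then $n(s)\le W(s)$, with equality at $s=t$. Write $\partial_tg=-2\Ric+h$ and $E=\Ric+\nabla^2f-g/2\sigma$. The first variation of $\mathcal W$ and the identity $\diver(uE)=0$ give
\[
W'(t)=\int\langle-\sigma\partial_tg-g,E\rangle\,u\,dv=2\sigma\|E\|^2-\sigma\int\langle h,E\rangle\,u\,dv\,.
\]
Set $e=\sigma\|E\|$. Proposition~\ref{prop:gap} and Lemma~\ref{lem:L2} apply to the metric $g(t)/\sigma$. They give $e\ge\eta$ and
\[
\sigma W'(t)\ge2e^2-\delta e(2+16e)\ge e^2\ge\eta^2\,.
\]
So the lower left derivative of $n$ is at least $\eta^2/\tau$ wherever $n<-Y$. Hence, if $n(t_1)<-Y$, then $n<-Y$ on the whole of $[0,t_1]$, and $n(t_1)\ge n(0)+\eta^2\log(\tau(0)/\tau(t_1))$. This is~\eqref{eq:entropy}.
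\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $|\rho|\le\rho_0$]
Let $\rho_0=\delta/6$. Since $|2\rho Rg|\le6|\rho||\Ric|$, the flow satisfies~\eqref{eq:approx}. If $\pi_1(M)$ is trivial or infinite, then $\nu(g(t),r^2)\ge\min\{-Y,\nu(g(0),T+1)\}$ for $r\le1$, and we conclude by~\eqref{eq:vol}. Otherwise we apply this to the universal cover and divide $\kappa$ by the order of $\pi_1(M)$.
\end{proof}

We also record a consequence of the logarithmic gain. In the setting of Theorem~\ref{thm:approx}, with $T<\infty$, there is $r_0>0$ such that
\begin{equation}\label{eq:universal}
\nu(g(t),r_0^2)\ge-Y\qquad\text{for all }t\in[0,T)\,.
\end{equation}
Indeed, choose $t_0>0$ with $\nu(g(0),2t_0)\ge-Y$. Then choose $r_0^2\le\min\{t_0,1\}$ such that $\nu(g(0),T+1)+\eta^2\log(t_0/r_0^2)\ge-Y$, and apply~\eqref{eq:entropy}.

\section{Canonical neighborhoods}\label{sec:can}

By~\eqref{eq:vol} and~\eqref{eq:universal}, each flow in Theorem~\ref{thm:canonical} is $\kappa_0$--noncollapsed below some scale, with $\kappa_0$ universal. We recall two properties of $\kappa_0$--solutions~\cite{Per,KL}. They satisfy $|\nabla^j\Rm|\le C_jR^{1+j/2}$. Moreover, each point has a neighborhood, of size comparable to $R^{-1/2}$, which is a neck, a cap or the whole closed manifold.

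\begin{lemma}[Local derivative estimates]\label{lem:shi}
There is a universal $\rho_2>0$ with the following property. Let $g(t)$ solve~\eqref{eq:RB}, with $|\rho|\le\rho_2$. Suppose that $|\Rm|\le1$ on $B_0(x,1)\times[-1,0]$ and that $\Vol B_0(x,1)\ge\kappa$. Then $|\nabla^k\Rm|\le C(k,\kappa)$ on $B_0(x,1/2)\times[-1/2,0]$.
\end{lemma}

\begin{proof}
The metrics are uniformly equivalent on the ball, and they satisfy a uniform Sobolev inequality on $B_0(x,3/4)$. Write $S_k=\nabla^k\Rm$. By~\cite[Section~3]{CCDMM},
\[
\partial_tS_k=\Delta S_k+\rho\,\nabla^k(g*\nabla^2R)+\sum_{a+b=k}S_a*S_b\,.
\]
Multiply by $\zeta^2S_k$, where $\zeta$ is a space--time cutoff, and integrate by parts. The top order contribution of the second term is at most $C|\rho|\int\zeta^2|S_{k+1}|^2$, with $C$ independent of $k$. For small $\rho$ we obtain
\[
\frac d{dt}\int\zeta^2|S_k|^2+\int\zeta^2|S_{k+1}|^2\le C_{k,\zeta}\int_{\operatorname{supp}\zeta}|S_k|^2+C_k\sum_{\substack{a+b=k\\a,b\ge1}}\|S_a\|_2\|S_b\|_3\|\zeta S_k\|_6\,,
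\]
where the norms are taken over the support of $\zeta$. Suppose that, on a larger cylinder, $S_j$ is bounded in $L^\infty_tL^2_x$ for $j<k$ and in $L^2_tL^2_x$ for $j\le k$. Then $\|S_a\|_2\|S_b\|_3$ is bounded in $L^2_t$, and $\|\zeta S_k\|_6$ can be absorbed by the Sobolev inequality. So the same bounds hold with $k+1$ in place of $k$ on a smaller cylinder. Induction and the Sobolev embedding finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
We may assume that $\eps$ is small. If the theorem fails, there are flows $(M_i,g_i)$ with $\rho_i\to0$, each of which has noncanonical points of arbitrarily large curvature. Start from such a point $(x,t)$, with $Q=|\Rm|(x,t)$ very large. If there is a noncanonical point with $|\Rm|\ge2Q$ at a time in $[t-i/Q,t]$, move to it and repeat. The total change of time is at most $2i/Q$, so the process stops. After rescaling we have flows on $M_i\times[-i,0]$ and points $x_i$ such that
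\begin{itemize}
\item $|\Rm|(x_i,0)=1$, and $(x_i,0)$ is not canonical;
\item every point with $|\Rm|\ge2$ is canonical;
\item $R\ge-1/i$, and the flow is $\kappa_0$--noncollapsed at scales less than $i$.
\end{itemize}
We show that a subsequence converges to a $\kappa_0$--solution, which contradicts the first property.

\smallskip
\noindent{\em Step 1: local limits.} The estimates for $\kappa_0$--solutions give $|\Rm|\le C(1+R)$ everywhere. Where $|\Rm|\ge2$, they also give $|\nabla\Rm|\le C|\Rm|^{3/2}$ and $|\partial_t|\Rm||\le C|\Rm|^2$. Let $t\ge1-i$ and $q=1+|\Rm|(y,t)$. Integrating, we get
\[
|\Rm|\le Cq\qquad\text{on }B_t(y,cq^{-1/2})\times[t-c/q,t]\,.
\]
By noncollapsing and Lemma~\ref{lem:shi}, any sequence of such cylinders, rescaled by $q$ and with a smaller $c$, subconverges smoothly. As $\rho_i\to0$, the limit is a Ricci flow with $R\ge0$.

\smallskip
\noindent{\em Step 2: asymptotic pinching.} Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of the curvature operator, normalized so that their sum is $R$. We claim that, for every integer $k\ge0$,
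\[
\theta_k:=\sup_{A>0}\ \limsup_{i\to\infty}\ \max_{M_i\times[-A,0]}\frac{-(R+k\lambda_1)}{1+R}\le0\,.
\]
This is clear for $k=0$, and $\theta_k$ is finite by Step~1. Suppose that $\theta_{k-1}\le0<\theta_k$. By a diagonal argument, we choose points $(y_i,t_i)$ where the quotient tends to $\theta_k$. We also arrange that, on $M_i\times[t_i-1,0]$, the quotients for $k$ and $k-1$ are at most $\theta_k+o(1)$ and $o(1)$, respectively. Take the local limit at these points, and let $\gamma=\lim1/q_i$. In the limit,
\[
R+(k-1)\lambda_1\ge0\,,\qquad R+k\lambda_1+\theta_k(R+\gamma)\ge0\,.
\]
At the base point the second inequality is an equality, and $R+\gamma>0$ because $q_i\le C(1+R)$. So $b=-\lambda_1>0$ there, and $R+k'\lambda_1$ attains its minimum there, where $k'=k/(1+\theta_k)$. Hamilton's evolution equations for the Ricci flow then give, at this point,
\[
J:=\sum_j\lambda_j^2+\sum_{j<l}\lambda_j\lambda_l+k'(\lambda_1^2+\lambda_2\lambda_3)\le0\,.
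\]
This is false if $\lambda_2\ge0$. If $\lambda_2=-a$, with $0<a\le b$, then
\[
J=R^2+Rb+(1+k')b^2-(k'-1)\,a(R+a+b)\,.
\]
For $k'\le1$ this is positive. For $k'>1$ it is at least $(R+b)\bigl(R-(k'-1)b\bigr)+2b^2$, which is positive because $R\ge(k-1)b$. This contradiction proves the claim. Letting $k\to\infty$, we see that every local limit taken within a bounded time interval has nonnegative sectional curvature.

\smallskip
\noindent{\em Step 3: Perelman's compactness argument.} We can now follow Steps~2--4 of the proof of~\cite[Theorem~52.7]{KL}, which is~\cite[Theorem~12.1]{Per}. They use noncollapsing, the canonical neighborhoods at higher curvature, and the conclusions of Steps~1 and~2 above. We recall them, to show that the Ricci flow equation is used only on limits.

First, curvature is bounded at bounded distance. That is, for $t$ in a bounded interval and $q=1+|\Rm|(y,t)$, we have $|\Rm|\le C(D)q$ on $B_t(y,Dq^{-1/2})$ for large $i$. Otherwise, after rescaling by $q$, the balls of the critical radius subconverge to an incomplete manifold of nonnegative curvature. It contains a minimizing geodesic of finite length along which $R\to\infty$. The points near the end of this geodesic are centers of necks, since a minimizing geodesic cannot enter a cap and leave it again. Adding one point $p$ to the union of these necks gives a nonnegatively curved Alexandrov space, on which $R\,d(p,\cdot)^2$ lies between positive constants near $p$. So the tangent cone at $p$ is smooth and nonflat away from its vertex. By Steps~1 and~2, a piece of it is the final slice of a Ricci flow with nonnegative curvature. This contradicts Hamilton's strong maximum principle.

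Hence $(M_i,g_i(0),x_i)$ subconverges to a complete manifold $M_\infty$ of nonnegative curvature. Its curvature is bounded, because such a manifold cannot contain arbitrarily small necks. By Step~1, the convergence extends to a maximal interval $(-t_*,0]$, on whose compact subintervals the limit is a complete Ricci flow with bounded nonnegative curvature.

Suppose that $t_*<\infty$. Hamilton's Harnack inequality gives $R\le C/(t+t_*)$ on the limit, and his distance estimate then gives $0\le d_t-d_0\le C$. If $M_\infty$ is compact, its diameter and $\min R$ stay bounded as $t\to-t_*$. So the curvature stays bounded, by the first part of this step. If $M_\infty$ is noncompact, each point $y$ far from the base point is an approximate midpoint between the base point and another point $z$. If $R(y,t)$ were very large, a very small neck at $y$ would separate these two points. Its central sphere would be no larger at time $0$, which contradicts the bounded geometry at that time. So the curvature stays bounded outside a fixed ball, and then also inside it. In both cases Step~1 extends the convergence beyond $-t_*$, a contradiction.

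Thus the limit is ancient, and its curvature is bounded by the Harnack inequality. It is nonflat and $\kappa_0$--noncollapsed at all scales, so it is a $\kappa_0$--solution.
\end{proof}

We may take $\rho_1\le\rho_2$. The curvature is unbounded at a finite maximal time~\cite[Section~5]{CCDMM}, so we can rescale at points where $|\Rm|$ attains its maximum over $M\times[0,t]$. Then~\eqref{eq:universal}, Lemma~\ref{lem:shi} and Theorem~\ref{thm:canonical} give the following.

\begin{corollary}[Singularity models]
In the setting of Theorem~\ref{thm:canonical}, let $\eps$ be small and let $T<\infty$ be the maximal existence time. Then the scalar curvature is unbounded on $M\times[0,T)$. A sequence of parabolic rescalings converges to a complete nonflat ancient solution of~\eqref{eq:RB} with bounded curvature, which is $\kappa_0$--noncollapsed at all scales.
\end{corollary}

\begin{thebibliography}{99}

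\bibitem{BM} P. B\'erard and D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 513--541.

\bibitem{Bou} J.--P. Bourguignon, \emph{Ricci curvature and Einstein metrics}, Lecture Notes in Math. \textbf{838}, Springer, 1981, 42--63.

\bibitem{Bre} S. Brendle, \emph{Ancient solutions to the Ricci flow in dimension 3}, Acta Math. \textbf{225} (2020), 1--102.

\bibitem{BDS} S. Brendle, P. Daskalopoulos and N. Sesum, \emph{Uniqueness of compact ancient solutions to three--dimensional Ricci flow}, Invent. Math. \textbf{226} (2021), 579--651.

\bibitem{CCDMM} G. Catino, L. Cremaschi, Z. Djadli, C. Mantegazza and L. Mazzieri, \emph{The Ricci--Bourguignon flow}, Pacific J. Math. \textbf{287} (2017), 337--370.

\bibitem{CM} G. Catino and C. Mantegazza, \emph{Short--time existence for the Schouten flow}, arXiv:2609.06503.

\bibitem{CLP} P.--Y. Chan, M.--C. Lee and L. T. Peachey, \emph{Expanding Ricci solitons coming out of weakly PIC1 metric cones}, arXiv:2404.12755.

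\bibitem{CHZ} B. Chen, Q. He and F. Zeng, \emph{Monotonicity of eigenvalues of geometric operators along the Ricci--Bourguignon flow}, arXiv:1512.08158.

\bibitem{Chen} B.--L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{Chow} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part III}, Amer. Math. Soc., 2010.

\bibitem{Dav} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge Univ. Press, 1989.

\bibitem{DSS} A. Deruelle, F. Schulze and M. Simon, \emph{On the Hamilton--Lott conjecture in higher dimensions}, arXiv:2403.00708.

\bibitem{FZ} S. Fang and T. Zheng, \emph{The (logarithmic) Sobolev inequalities along geometric flow and applications}, arXiv:1502.02305.

\bibitem{Ham82} R. S. Hamilton, \emph{Three--manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

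\bibitem{Ham95} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{Has} R. Haslhofer, \emph{Perelman's lambda--functional and the stability of Ricci--flat metrics}, Calc. Var. Partial Differential Equations \textbf{45} (2012), 481--504.

\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. \textbf{12} (2008), 2587--2858.

\bibitem{Mor} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{Mul} R. M\"uller, \emph{Monotone volume formulas for geometric flows}, J. Reine Angew. Math. \textbf{643} (2010), 39--57.

\bibitem{NW} L. Ni and N. Wallach, \emph{On a classification of gradient shrinking solitons}, Math. Res. Lett. \textbf{15} (2008), 941--955.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

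\bibitem{PW} P. Petersen and W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem{Yang} D. Yang, \emph{Convergence of Riemannian manifolds with integral bounds on curvature. I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 77--105.

\bibitem{Ye} R. Ye, \emph{The logarithmic Sobolev inequality along the Ricci flow}, arXiv:0707.2424.

\end{thebibliography}

\end{document}
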